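\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restatemain}{Theorem \ref{t:main}}
\newtheorem*{restatechar}{Corollary \ref{c:char}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Large projections and nowhere dense sumset]{An explicit compact set with large projections and nowhere dense sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balka, Elekes, Kiss, Nagy and Po\'or proved by a random construction that for each $d\ge2$ some compact $K\subseteq[0,1]^d$ has nowhere dense sumset $K+K$, although all its projections onto hyperplanes have interior points. We define such a set by a formula and verify both properties in less than a page, using only the pigeonhole principle and a geometric series.

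The same idea handles full projections. We show that a compact subset of $[0,1]^d$ can meet all the $k$-dimensional affine subspaces that the cube meets and have nowhere dense $\ell$-fold sumset exactly when $k>\frac{\ell-1}{\ell}(d-1)$. The necessity of this inequality is due to the above authors, and its sufficiency answers three of their questions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A set that looks large from every direction might be expected to have a large sumset. In their work on automatic continuity of additive and convex functions, Banakh, Jab\l{}o\'nska and Jab\l{}o\'nski \cite[Problem 2.7]{BJJ} raised the following topological form of this problem.

\begin{question}[\textbf{Banakh--Jab\l{}o\'nska--Jab\l{}o\'nski}]
Can a compact planar set $K$ have nowhere dense sumset $K+K$ if each of its projections onto a line contains an interval?
\end{question}

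Balka, Elekes, Kiss, Nagy and Po\'or \cite[Theorem 5.1]{BEKNP} showed that it can, and that the same happens in all higher dimensions. Our main purpose is to give a short proof of their theorem.

\begin{restatemain}
Let $d\ge2$. There is a compact set $K\subseteq[0,1]^d$ such that $K+K$ is nowhere dense and, for every hyperplane $H$, the orthogonal projection of $K$ onto $H$ has non-empty interior in $H$.
\end{restatemain}

The proof in \cite{BEKNP} deletes grid cubes at random in infinitely many stages. To treat all lines at once, it needs a polynomial bound on the number of ways a line can cross a grid, obtained from the enumeration of balanced words, and a notion of strong intersection that passes to finer grids. For $d=2$ the same paper contains a second proof, based on a pattern of squares found with the help of a computer \cite[Theorem 10.1]{BEKNP}. We are not aware of any other proof.

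Our set is defined by a majority rule. We fix finitely many linear functionals, impose a digit restriction on the value of each, and keep the points that obey more than half of the restrictions. Any two such points obey a common restriction, so the sumset is small. On the other hand, most of the functionals vary quickly along any given line. As the restrictions concern different digits, we can satisfy those belonging to these functionals one digit at a time without leaving the line.

\bigskip
The second theme of \cite{BEKNP} is sets whose projections equal those of the whole cube. We recall the relevant notion. Here $\ell K$ stands for the sumset $K+\dots+K$ with $\ell$ terms, and a \emph{$k$-plane} is a $k$-dimensional affine subspace.

\begin{definition}
Let $\ell\ge2$ and $1\le k<d$ be integers. A compact set $K\subseteq[0,1]^d$ is an \emph{$(\ell,k,d)$-set} if $\ell K$ is nowhere dense and no $k$-plane meets $[0,1]^d$ without meeting $K$.
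\end{definition}

The second main result of \cite{BEKNP} says that $(2,k,d)$-sets exist precisely for $k\ge\frac d2$. A variant of our construction reproves this and settles the problem for all $\ell$.

\begin{restatechar}
The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $k>\frac{\ell-1}{\ell}(d-1)$,
\item an $(\ell,k,d)$-set exists.
\end{enumerate}
\end{restatechar}

The implication (ii)$\implies$(i) is \cite[Theorem 8.1]{BEKNP}. The converse was proved there for $\ell=2$ and in some further cases, and appears to be new in general.

\bigskip
Several of our ingredients are old. Prescribing the fractional parts of a lacunary sequence of multiples by successive corrections is the standard argument for interpolation on Hadamard sets, see \cite{GH}. Digit restrictions that survive addition were used by Erd\H{o}s and Volkmann \cite{EV}. Ye, Yu and Zhao \cite{YYZ} use them, together with a blockwise correction procedure, to obtain a null subgroup $A\subseteq\R$ with $A+xA=\R$ for a suitable $x$. For other constructions of Cantor sets whose sums have interior see Jung and Lai \cite{JL}. Requiring most, rather than all, of a list of characters to be close to $1$ is in the spirit of the Hamming balls of K\v{r}\'{\i}\v{z} \cite{Kriz} and the niveau sets of Ruzsa \cite{Ruzsa}. No result of these works, or of \cite{BEKNP}, is assumed in our proofs.

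Section \ref{sec:main} contains the entire proof of Theorem \ref{t:main}. Sections \ref{sec:full} and \ref{sec:negative} are needed only for Corollary \ref{c:char}. In Section \ref{sec:open} we return to the questions of \cite{BEKNP}.

\section{Preliminaries}

For $t\in\R$ let $\|t\|$ be the distance from $t$ to the nearest integer, so that $\|s\pm t\|\le\|s\|+\|t\|$. On $\R^d$ we write $x\cdot y$ for the scalar product, $|x|$ for the Euclidean norm and $|x|_\infty$ for the maximum norm. The orthogonal projection onto an affine subspace $V$ is denoted by $\pr_V$.

\section{Projections with non-empty interior}\label{sec:main}

\begin{theorem}\label{t:main}
Let $d\ge2$. There is a compact set $K\subseteq[0,1]^d$ such that $K+K$ is nowhere dense and, for every hyperplane $H$, the orthogonal projection of $K$ onto $H$ has non-empty interior in $H$.
\end{theorem}

\begin{proof}
Put $q=16d$ and $m=3^d$. List the vectors of $\{1,2,3\}^d$ as $u_1,\dots,u_m$, and continue the list periodically by $u_{n+m}=u_n$. Define
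\begin{align*}
E_j&=\left\{x\in\R^d:\ \|q^n\,u_j\cdot x\|\le\tfrac15\ \text{ for } n=j,\ j+m,\ j+2m,\dots\right\},\\
K&=\left\{x\in[0,1]^d:\ x\in E_j\text{ for more than half of the indices } j=1,\dots,m\right\}.
\end{align*}
The sets $E_1,\dots,E_m$ are closed, so $K$ is compact.

\medskip
\textbf{The sumset.} Any two points of $K$ lie in a common $E_j$. Hence $K+K$ is covered by the $m$ closed sets
\[
F_j=\left\{z\in\R^d:\ \|q^n\,u_j\cdot z\|\le\tfrac25\ \text{ for } n=j,\ j+m,\ j+2m,\dots\right\}.
\]
The set $F_j$ misses the hyperplanes $u_j\cdot z=q^{-n}(a+\frac12)$, where $a\in\Z$ and $n=j,j+m,\dots$, and the union of these hyperplanes is dense. So each $F_j$ is nowhere dense, and therefore so is $K+K$.

\medskip
\textbf{The projections.} Let $C=[\frac14,\frac34]^d$. It suffices to show that every line through a point of $C$ meets $K$, since then $\pr_H(K)\supseteq\pr_H(C)$ for every hyperplane $H$. Write the line as $p_0+\R v$, where $p_0\in C$ and $|v|_\infty=v_i=1$ for some $i$.

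Call $u\in\{1,2,3\}^d$ \emph{good} if $|u\cdot v|\ge\frac12$. Split $\{1,2,3\}^d$ into triples of vectors that differ only in the $i$th coordinate. On each triple $u\cdot v$ takes values of the form $b,b+1,b+2$, at most one of which lies in $(-\frac12,\frac12)$. Thus at least two thirds of the vectors are good.

For $n=1,2,\dots$ we define $p_n=p_{n-1}+t_nv$ with $|t_n|\le q^{-n}$. If $u_n$ is not good, let $t_n=0$. If $u_n$ is good, choose $t_n$ so that
\[
q^n\,u_n\cdot p_n\in\Z.
\]
This is possible because the affine function $t\mapsto q^n\,u_n\cdot(p_{n-1}+tv)$ maps $[-q^{-n},q^{-n}]$ onto a closed interval of length $2|u_n\cdot v|\ge1$.

The points $p_n$ converge to a point $x$ of the line, and
\[
|x-p_n|_\infty\le\sum_{h>n}q^{-h}=\frac{q^{-n}}{q-1}\qquad(n\ge0).
\]
Taking $n=0$ gives $x\in[0,1]^d$. Whenever $u_n$ is good, we also get
\[
\|q^n\,u_n\cdot x\|\le q^n\,|u_n\cdot(x-p_n)|\le\frac{3d}{q-1}\le\frac15.
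\]
So $x\in E_j$ for every $j\le m$ for which $u_j$ is good, and hence $x\in K$.
\end{proof}

\section{Constructions with full projections}\label{sec:full}

In this section and the next we fix $1\le k<d$ and put $Q=[0,1]^d$ and $r=d-k-1$. Let
\[
S=\{x\in Q:\ \text{at least $k+1$ coordinates of $x$ belong to }\{0,1\}\}
\]
be the union of the $r$-dimensional faces of $Q$, and let $\dist(x,S)$ be the distance from $x$ to $S$ in the maximum norm. Since $d-1=k+r$, the inequality $k>\frac{\ell-1}{\ell}(d-1)$ is equivalent to
\begin{equation}\label{e:threshold}
(\ell-1)r<k.
\end{equation}

\begin{theorem}\label{t:full}
There is a compact set $K\subseteq Q$ that meets every $k$-plane meeting $Q$, and for which $\ell K$ has Lebesgue measure zero whenever $\ell\ge2$ satisfies \eqref{e:threshold}.
\end{theorem}

The new difficulty is that a $k$-plane may barely touch $Q$, leaving no room for the corrections. The first lemma shows that such a plane passes close to $S$. It plays the role of \cite[Lemma 6.2]{BEKNP}.

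\begin{lemma}\label{l:deep}
If a $k$-plane $V$ meets $Q$, then there are $s\in[0,\frac12]$ and $p\in V\cap[s,1-s]^d$ with $\dist(p,S)\le s$.
\end{lemma}

\begin{proof}
Consider the polyhedron
\[
P=\{(x,t)\in V\times\R:\ t\le x_i\le1-t\ \text{ for } i=1,\dots,d\}.
\]
Its part with $t\ge0$ is non-empty and compact, so $t$ attains a maximum $s\in[0,\frac12]$ on $P$. Let $(p,s)$ be an extreme point of the compact convex set of maximizers. If $s=\frac12$, then $p$ is the center of $Q$ and we are done, so let $s<\frac12$.

Suppose that at most $k$ of the $2d$ inequalities defining $P$ are equalities at $(p,s)$. As $V\times\R$ has dimension $k+1$, they remain equalities along some line of $V\times\R$ through $(p,s)$. Then $(p,s)$ is the midpoint of a non-degenerate segment in $P$. By maximality $t$ is constant on this segment, contradicting the choice of an extreme point. Thus at least $k+1$ coordinates of $p$ belong to $\{s,1-s\}$, which gives $\dist(p,S)\le s$.
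\end{proof}

We now use all integer vectors in place of $\{1,2,3\}^d$. Fix a sequence $w_1,w_2,\dots$ in $\Z^d\setminus\{0\}$ in which every non-zero integer vector occurs infinitely often. Define recursively
\[
\delta_1=\frac12,\qquad \lambda_n=\left\lceil\frac n{\delta_n}\right\rceil,\qquad \delta_{n+1}=\frac1{2n\lambda_n|w_n|}.
\]
Then $\delta_{n+1}\le\delta_n/2$, and the integers $\lambda_n$ tend to infinity. Let $A_N$ be the set of those $x\in\R^d$ for which there is a $k$-dimensional linear subspace $W$ such that
\begin{equation}\label{e:adapted}
\text{for every $n\ge N$,}\qquad |\pr_W(w_n)|\le\tfrac1n\quad\text{or}\quad\|\lambda_n\,w_n\cdot x\|\le\tfrac1n.
\end{equation}
This is a closed condition on the pair $(x,W)$, and the space of $k$-dimensional linear subspaces is compact. Therefore $A_N$ is closed.

\begin{lemma}\label{l:round}
If $V$ is a $k$-plane, $p\in V$ and $N\ge1$, then there is $x\in V\cap A_N$ with $|x-p|\le\delta_N$.
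\end{lemma}

\begin{proof}
Let $W=V-p$ and $p_{N-1}=p$. For $n\ge N$ put $p_n=p_{n-1}$ if $|\pr_W(w_n)|\le\frac1n$. Otherwise the function $y\mapsto\lambda_n\,w_n\cdot y$ has slope $\lambda_n|\pr_W(w_n)|>1/\delta_n$ in the direction of $\pr_W(w_n)$, so we can choose $p_n\in V$ with $|p_n-p_{n-1}|\le\delta_n/2$ and $\lambda_n\,w_n\cdot p_n\in\Z$.

The limit $x\in V$ of this sequence satisfies $|x-p_{n-1}|\le\sum_{h\ge n}\delta_h/2\le\delta_n$ for all $n\ge N$. In particular $|x-p|\le\delta_N$. If $n\ge N$ and $|\pr_W(w_n)|>\frac1n$, then
\[
\|\lambda_n\,w_n\cdot x\|\le\lambda_n|w_n|\,|x-p_n|\le\lambda_n|w_n|\delta_{n+1}\le\tfrac1n,
\]
so \eqref{e:adapted} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
Let
\[
K=S\cup\bigcup_{N\ge2}\{x\in Q\cap A_N:\ \dist(x,S)\le2\delta_{N-1}\}.
\]
All the sets in this union are compact, and $\delta_N\to0$, so $K$ is compact.

\medskip
\textbf{The planes.} Let $V$ be a $k$-plane meeting $Q$, and take $s$ and $p$ from Lemma \ref{l:deep}. If $s=0$, then $p\in V\cap S\subseteq V\cap K$. Otherwise choose $N\ge2$ with $\delta_N\le s\le\delta_{N-1}$. Lemma \ref{l:round} gives $x\in V\cap A_N$ with $|x-p|\le s$. Then $x\in Q$ and $\dist(x,S)\le2s\le2\delta_{N-1}$, so $x\in K$.

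\medskip
\textbf{The sumset.} For $w\in\Z^d\setminus\{0\}$ let
\[
G_w=\{x\in\R^d:\ \|\lambda_n\,w\cdot x\|\to0\ \text{ as $n\to\infty$ along }\{n:w_n=w\}\}.
\]
This is a Borel subgroup of $\R^d$; groups of this kind go back to Arbault \cite{Arbault}. It has measure zero. Indeed, if $B\subseteq G_w$ is a bounded Borel set, then along $\{n:w_n=w\}$ the integrals $\int_Be^{2\pi i\lambda_nw\cdot x}\,dx$ tend to the measure of $B$ by dominated convergence, and to $0$ by the Riemann--Lebesgue lemma. As there are only countably many groups $G_w$, it is enough to show that, under \eqref{e:threshold}, any points $x^1,\dots,x^\ell\in K$ lie in a common $G_w$.

Reorder the points so that $x^1,\dots,x^a\in S$, where $0\le a\le\ell$, while each $x^i$ with $i>a$ satisfies \eqref{e:adapted} for some $N_i$ and $W_i$. Let $Y$ be the subspace of vectors that vanish in every coordinate in which one of $x^1,\dots,x^a$ is not an integer. A point of $S$ has at most $r$ non-integer coordinates, so $\dim Y\ge d-ar$.

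If $a=\ell$, then \eqref{e:threshold} gives $\dim Y>d-k-r=1$. If $a<\ell$, it gives $\dim Y>d-k=\dim W_i^\perp$ for every $i>a$. In both cases $Y\ne\{0\}$, and $Y$ is contained in none of the subspaces $W_i^\perp$ with $i>a$. The rational points are dense in the coordinate subspace $Y$, so there is a non-zero vector $w\in Y\cap\Z^d$ that lies in none of them.

For $i\le a$ we have $w\cdot x^i\in\Z$, and so $x^i\in G_w$. For $i>a$ we have $|\pr_{W_i}(w)|>\frac1n$ for all large $n$, and \eqref{e:adapted} again yields $x^i\in G_w$.
\end{proof}

\section{The non-existence result}\label{sec:negative}

The next theorem is \cite[Theorem 8.1]{BEKNP}. For completeness we include its proof, which is the original one with a slightly shorter ending.

\begin{theorem}\label{t:negative}
If $(\ell-1)r\ge k$, then there is no $(\ell,k,d)$-set.
\end{theorem}

\begin{proof}
Suppose that $K\subseteq Q$ meets every $k$-plane meeting $Q$. We first check that $S\subseteq K$. By the symmetries of the cube it is enough to consider $z\in S$ with $z_1=\dots=z_{k+1}=0$. The $k$-plane
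\[
\{x\in\R^d:\ x_1+\dots+x_{k+1}=0\ \text{ and }\ x_i=z_i\text{ for all }i>k+1\}
\]
meets $Q$ only in $z$, so $z\in K$.

Since $(\ell-1)r\ge k$, each point of $[0,1]^k\times\{0\}^{d-k}$ is a sum of $\ell-1$ points of $Q$ having at most $r$ non-zero coordinates each. These points are in $S$, so $[0,1]^k\times\{0\}^{d-k}\subseteq(\ell-1)K$.

Now let $(x,y)\in[0,1]^k\times[0,1]^{d-k}$. The $k$-plane $\R^k\times\{y\}$ contains a point $(x',y)\in K$. Choose $e\in\{0,1\}^k$ with $x-x'+e\in[0,1]^k$. Then
\[
(x+e,y)=(x-x'+e,0)+(x',y)\in\ell K.
\]
Thus finitely many translates of $\ell K$ cover $Q$, and $\ell K$ cannot be nowhere dense.
\end{proof}

A compact set of measure zero is nowhere dense, so Theorems \ref{t:full} and \ref{t:negative} combine to give the characterization.

\begin{corollary}\label{c:char}
The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $k>\frac{\ell-1}{\ell}(d-1)$,
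\item an $(\ell,k,d)$-set exists.
\end{enumerate}
\end{corollary}

For $\ell=2$ condition (i) reads $k\ge\frac d2$, so this contains \cite[Corollary 8.2]{BEKNP}.

\section{Further remarks and open problems}\label{sec:open}

\begin{remark}
In the plane, the proof of Theorem \ref{t:main} works with just the three vectors $(1,0)$, $(0,1)$, $(1,1)$ and $m=3$. Indeed, if $|v|_\infty=1$, then at least two of $|v_1|$, $|v_2|$, $|v_1+v_2|$ are at least $\frac12$. So the original question is answered by the set of points $(x,y)\in[0,1]^2$ that satisfy at least two of the conditions
\[
x\in D_1,\qquad y\in D_2,\qquad x+y\in D_3,
\]
where $D_j=\{t\in\R:\ \|32^{3n+j}\,t\|\le\frac15\text{ for all integers }n\ge0\}$.
\end{remark}

\begin{remark}
Section 11 of \cite{BEKNP} asks for a $(3,1,2)$-set, for a $(3,3,5)$-set, and for one set that is an $(\ell,1,2)$-set for all $\ell$ simultaneously. Corollary \ref{c:char} provides the first two. Theorem \ref{t:full} provides the third, because its set $K$ does not depend on $\ell$, and \eqref{e:threshold} holds for every $\ell$ when $k=d-1$.
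\end{remark}

Our method does not address the last question of \cite{BEKNP}, which can now be stated as follows.

\begin{question}
Is there a self-similar $(\ell,k,d)$-set whenever $k>\frac{\ell-1}{\ell}(d-1)$?
\end{question}

\end{document}
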